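# Killing horizons and surface gravities for all asymptotically flat, doubly separable generalisations of the Kerr spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the asymptotically flat Benenti–Francaviglia spacetimes of non-zero mass in which the Klein–Gordon equation separates as well as the Hamilton–Jacobi equation. The radial functions are assumed analytic, and the angular functions are left free. There are exactly four families: a Carter family containing the three-function generalisation of Kerr, the generalised Lense–Thirring family, and two exceptional families that appear to be new. When the radial functions have convergent expansions at infinity, neither a prefactor in the wave function nor a lower-order correction to the Carter operator enlarges this list. For all four families we extend the metric through its horizon, show that the horizon is Killing, and give its angular velocity, area and constant surface gravity.

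## 1 Introduction

Horizon-scale images and ringdown signals are tested against the Kerr solution. Such tests need rival geometries in which orbits and waves can still be computed. The most convenient rivals are *doubly separable*: both the timelike Hamilton–Jacobi equation and the massive Klein–Gordon equation separate.

Baines and Visser [1] studied one such class, depending on three functions of the radius. They proved that its horizons are Killing horizons, and computed their angular velocities, areas and surface gravities. Following [2, 3], they regarded three functions as all that double separability and asymptotic flatness allow.

Here we determine the whole class, which turns out to be larger. We require:

- Hamilton–Jacobi separability.
- Klein–Gordon separability.
- Asymptotic flatness, with non-zero mass.

We do not require:

- Kerr's angular functions, or equatorial reflection symmetry.
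- Any particular decay rate for the frame dragging or the spatial metric.
- Any field equation.

Theorem 1 gives the classification. Theorem 2 shows that weaker notions of separability add nothing to it. Theorem 3 extends the horizon results of [1] to the whole class.

### 1.1 Hamilton–Jacobi separability

As in [1, 3], we start from the ten-function form of Benenti and Francaviglia [4],

$$
g^{-1}=\frac{A_2\partial_r^2+B_2\partial_\theta^2+(A_3+B_3)\partial_\phi^2+2(A_4+B_4)\partial_t\partial_\phi+(A_5+B_5)\partial_t^2}{A_1+B_1},
\tag{1}
$$

where $A_i=A_i(r)$ and $B_i=B_i(\theta)$. Throughout, $g$ is smooth and Lorentzian on $\mathbb R\times(r_0,\infty)\times S^2$, axis included, with $g^{rr},g^{\theta\theta}>0$. The $A_i$ are real analytic for $r>r_0$.

### 1.2 Klein–Gordon separability

Separability of the wave equation imposes one functional equation on (1), the Robertson condition. Carter's metrics [5] solve it; see also [6]. So do the generalised Lense–Thirring metrics [7, 8]. Boyer, Kalnins and Miller [9] listed local separable forms of complex four-metrics, and tests for separability of a given metric appear in [10]. Our question is global: which solutions are regular on the axis and flat at infinity?

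The closest work is that of Konoplya, Stuchlík and Zhidenko [2]. They used the fall-off of the frame dragging to make $B_4$ constant, then evaluated on the axis and expanded at infinity. We borrow the last two devices. Their derivation loses one branch, and they do not treat non-constant $B_4$. They also allowed a prefactor built from powers of two metric functions, but set one case aside. We shall allow every prefactor.

Papadopoulos and Kokkotas [3] stated the condition for the general metric (1), and solved it when the $B_i$ are those of Kerr.

### 1.3 Asymptotic flatness

As in the works above, the separable coordinates are taken to be asymptotically spherical. We ask only that $g_{\mu\nu}\to\eta_{\mu\nu}$ in the associated Cartesian coordinates. The mass $M$ is defined by

$$
g^{tt}=-1-2M/r+o(1/r). \tag{2}
$$

In [1, 11], asymptotic flatness is used to fix all the $B_i$ at their Kerr values. However, $B_4$ enters the Cartesian components only at order $r^{-1}$, and $B_1,B_5$ only at order $r^{-2}$. We therefore keep these three functions free.

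## 2 Four families of doubly separable spacetimes

### 2.1 Normal form

Write $s=\sin^2\theta$ and $\xi=\cos\theta$. The limit $r^2g^{\theta\theta}\to1$ gives $A_1/r^2\to B_2$. Hence $B_2$ is constant, and we scale it to $1$. The limit $r^2s\,g^{\phi\phi}\to1$ then gives $A_3+B_3\to1/s$.

For $i\ne2$, constants can be moved between $A_i$ and $B_i$. So we may write

$$
\Sigma\,g^{-1}=\Delta\,\partial_r^2+\partial_\theta^2+\mathsf A+\mathsf B,\qquad \Sigma=u(r)+v(\theta)>0, \tag{3}
$$

$$
\mathsf A=-T\partial_t^2+2\beta\,\partial_t\partial_\phi+\gamma\,\partial_\phi^2,\qquad
\mathsf B=c\,\partial_t^2+2b\,\partial_t\partial_\phi+s^{-1}\partial_\phi^2 .
$$

The radial functions satisfy $u\sim\Delta\sim T\sim r^2$, $\beta=o(r)$ and $\gamma\to0$. Smoothness of $g^{rr}$ and of the vector field $\nabla t$ shows that $v,b,c$ are smooth functions of $\xi\in[-1,1]$. We normalise $v=c=0$ at $\theta=0$. The Killing tensor is

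$$
K=\Sigma^{-1}\left[u(\partial_\theta^2+\mathsf B)-v(\Delta\partial_r^2+\mathsf A)\right].
$$

The volume element is $\sqrt{-g}=\Sigma^2/\sqrt{\Delta D}$, where

$$
D=(\beta+b)^2+(T-c)(\gamma+1/s).
$$

The product $sD$ is positive, axis included. At $\theta=0$ we have $sD=T$ and $\Sigma=u$, so $T,u>0$.

With $dx=dr/\sqrt\Delta$ and $e^\mu=\Sigma/\sqrt D$, the wave operator is given by

$$
\Sigma\,\Box=\partial_x^2+\mu_x\partial_x+\partial_\theta^2+\mu_\theta\partial_\theta+\mathsf A+\mathsf B. \tag{4}
$$

The Klein–Gordon equation *separates* when (4) is the sum of a radial and an angular operator, each of which may contain $\partial_t$ and $\partial_\phi$. This happens exactly when $\mu_{x\theta}=0$. Equivalently,

$$
W=\frac{T\,\Sigma^2}{u^2\,sD}
$$

is a function of $r$ times a function of $\theta$. Since $W=1$ at $\theta=0$ and $W\to1$ at infinity, the condition is $W\equiv1$.

Put $H=T/u$ and $G=T/u^2$, so that $TG=H^2$. Then $W\equiv1$ reads

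$$
\mathcal E:=(\beta+b)^2+(T-c)\gamma-\frac{c+2Hv+Gv^2}{s}=0. \tag{5}
$$

### 2.2 The families

In each family $\Delta(r)$ is free. All free functions are restricted only by the positivity, regularity and asymptotic conditions above.

**Family I (Carter).** For a constant $a$ and any smooth function $p$ of $\xi$,

$$
\Sigma=u-asp,\qquad \mathsf A=-T\Big(\partial_t+\frac au\partial_\phi\Big)^2,\qquad \mathsf B=\frac{(\partial_\phi+sp\,\partial_t)^2}{s}.
$$

The three-function class of [1] is the case $p=a$, with $\Xi^2=u-a^2$ and $e^{2\Phi}=\Delta T/u^2$.

**Family II (Lense–Thirring).** For any $\omega(r)$,

$$
\Sigma=u,\qquad \mathsf A=-T(\partial_t+\omega\,\partial_\phi)^2,\qquad \mathsf B=s^{-1}\partial_\phi^2 .
$$

In the two exceptional families the angular block is

$$
\mathsf B=\frac{(\partial_\phi+sp\,\partial_t)^2}{s}-\sigma s\,\partial_t^2 ,
$$

where $\sigma\neq0$ is a constant and $p$ is non-constant.

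**Family III.** For constants $\ell\ne0$ and $\nu$,

$$
\Sigma=u,\qquad \mathsf A=-T\partial_t^2+\gamma\,(\partial_\phi^2+2\ell\,\partial_t\partial_\phi),
$$

where $\gamma$ and $p$ solve

$$
\ell^2\gamma^2+(T+2\ell\nu)\gamma+\sigma=0,\qquad s(p^2-\sigma)=2\ell(p-\nu). \tag{6}
$$

**Family IV.** For constants $a$ and $q\ne0$, and any function $\rho(r)\sim r$, set

$$
P=\rho^2+\frac{2a}{q}\rho+\frac{\sigma}{q^2},\qquad u=P+2M\rho,\qquad p=a+\frac{2Mq}{1+\sqrt{1+q^2s}} .
$$

Then

$$
\Sigma=u+s(\sigma-ap),\qquad
\mathsf A=-\frac1P\Big[(u\partial_t+a\partial_\phi)^2-\sigma\partial_\phi^2+\frac{4M\sigma}{q}\partial_t\partial_\phi\Big].
$$

| Family | Free functions | Constants |
|---|---|---|
| Class of [1] | $\Delta,u,T$ | $a$ |
| I | $\Delta,u,T,p(\theta)$ | $a$ |
| II | $\Delta,u,T,\omega$ | none |
| III | $\Delta,u,T$ | $\ell,\nu,\sigma$ |
| IV | $\Delta,\rho$ | $M,a,q,\sigma$ |

In each row, one radial function can be removed by a change of the coordinate $r$.

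**Theorem 1.** *Let (1) be asymptotically flat with $M\neq0$. The Klein–Gordon equation separates if and only if the metric belongs to one of the families I–IV.*

We first check that each family satisfies (5). For family II, $\mathcal E=\beta^2+T\gamma=0$. For family III,

$$
\mathcal E=\ell^2\gamma^2+T\gamma+\sigma+\gamma\,[2\ell p-s(p^2-\sigma)],
$$

which vanishes by (6).

Families I and IV both have the form

$$
\beta=-aH+\delta G,\quad \gamma=(\sigma-a^2)G,\quad b=p,\quad c=s(p^2-\sigma),\quad v=s(\sigma-ap),
$$

with $\delta$ constant. Substitution gives

$$
\mathcal E=\sigma(H-1)^2-2a\delta HG+\delta^2G^2+G\,[2\delta p-\sigma s(p-a)^2].
$$

Family I has $\sigma=\delta=0$, so $\mathcal E=0$. Family IV has $\delta=-2M\sigma/q$, $G=1/P$ and $H-1=2M\rho G$, and the square bracket equals $2\delta(a+Mq)$. Hence

$$
\mathcal E=4M^2\sigma G^2\,(\rho^2+2a\rho/q+\sigma/q^2-P)=0 .
$$

## 3 Completeness of the four families

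Now assume (5), and put $F=H-1$. By (2) on the axis,

$$
rF\to2M\neq0,\qquad r^2G\to1 .
$$

Thus $1,F,G$ have strictly decreasing orders at infinity, and are linearly independent.

Multiplying (5) by $s$ and evaluating at $\theta=\pi$ gives $c+2Hv+Gv^2=0$ there. So $v$ and $c$ vanish at both poles, and we can write $v=sw$ and $c=sk$ with $w,k$ smooth. Move a constant into $\beta$ so that $b=0$ at $\theta=0$. Let $w_0,k_0$ be the values of $w,k$ at that pole.

Evaluating (5) at $\theta=0$ gives

$$
\beta^2+T\gamma=k_0+2w_0H. \tag{7}
$$

Subtracting this from (5) leaves

$$
2\beta b+b^2-(k-k_0)-2H(w-w_0)=s\,(\gamma k+Gw^2). \tag{8}
$$

### 3.1 Constant $b$

Here $b\equiv0$. If $k\equiv0$, the coefficient of $G$ in (8) gives $w\equiv0$. Then (7) reads $\beta^2+T\gamma=0$, which is family II.

Otherwise, evaluate (8) where $sk\ne0$. Since $\gamma\to0$, this gives $\gamma=\gamma_1F+\gamma_2G$ with constant coefficients. Comparing the coefficients of $1,F,G$ in (8) now yields

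$$
k-k_0=-2(w-w_0)=\gamma_1sk,\qquad w^2+\gamma_2k=0 .
$$

Eliminating $k$ shows that the continuous function $w$ is a root of a fixed monic quadratic. Hence $w=w_0$, $k=k_0\ne0$, $\gamma_1=0$ and $\gamma=-w_0^2G/k_0$. Equation (7) becomes

$$
k_0\beta^2=(k_0+w_0H)^2 .
$$

The right side is not identically zero, so $k_0>0$. By analyticity, $\beta=p+w_0H/p$ for one of the two constants $p=\pm\sqrt{k_0}$. Moving $p$ from $\beta$ to $b$ gives family I with $a=-w_0/p$.

### 3.2 Non-constant $b$

The right side of (8) tends to zero, so $\beta$ is bounded at infinity. Then $\gamma=O(G)$ by (7). Evaluating (8) where $b\ne0$, we can therefore write

$$
\beta=\nu-aH+\delta(r)\,G,\qquad \gamma=(\varepsilon(r)-a^2)\,G ,
$$

where $\nu,a$ are constants and $\delta,\varepsilon$ are bounded at infinity.

The terms of order $1$ and $1/r$ in (8) must vanish at every $\theta$. This gives $k=k_0+2\nu b+b^2$ and $w=w_0-ab$. In terms of

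$$
p=b+\nu,\qquad \sigma=\nu^2-k_0,\qquad \tau=w_0+a\nu,
$$

we have $k=p^2-\sigma$ and $w=\tau-ap$. Equations (8) and (7) reduce to

$$
2\delta\,(p-\nu)=s\left[(\varepsilon-a^2)(p^2-\sigma)+(\tau-ap)^2\right], \tag{9}
$$

$$
\varepsilon H^2-2\tau H+\sigma+2\delta G(\nu-aH)+\delta^2G^2=0. \tag{10}
$$

In reading off the families below, we move the constant $\nu$ from $\beta$ to $b$.

**Constant $\varepsilon$.** By (9), $\delta$ is constant too. The terms of order $1$ and $1/r$ in (10) give $\varepsilon-2\tau+\sigma=0$ and $\varepsilon=\tau$. So $\varepsilon=\tau=\sigma$, and (9), (10) become

$$
2\delta(p-\nu)=\sigma s(p-a)^2,\qquad \sigma F^2+2\delta G(\nu-a-aF)+\delta^2G^2=0. \tag{11}
$$

If $\sigma=0$, then $\delta=0$ and $p$ is unrestricted. This is family I.

If $\sigma\ne0$, divide the second equation by $G$ and let $r\to\infty$. The result is $4M^2\sigma+2\delta(\nu-a)=0$. Hence $q=(\nu-a)/M$ is non-zero and $\delta=-2M\sigma/q$.

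Define $\rho=F/(2MG)$. The second equation of (11) then says $1/G=P$, so that $u=H/G=P+2M\rho$. The first says that $j=p-a$ solves

$$
qs\,j^2+4Mj-4M^2q=0 .
$$

The roots $2Mq/(1\pm\sqrt{1+q^2s})$ never meet, and only the upper sign is finite on the axis. This is family IV.

**Non-constant $\varepsilon$.** Take the difference of (9) at two radii where $\varepsilon$ differs. This gives

$$
s(p^2-\sigma)=2\ell(p-\nu)
$$

for a constant $\ell$, which is non-zero because $p$ is non-constant. Substituting back into (9) gives

$$
(\delta/\ell-\varepsilon+a^2)(p^2-\sigma)=(\tau-ap)^2 .
$$

Since $p$ takes infinitely many values, this is an identity of polynomials in $p$. Therefore $\delta=\ell\varepsilon$, $a\tau=0$ and $\tau^2=-a^2\sigma$. The last two equations imply $\tau=0$ and $a\sigma=0$.

If $\sigma=0$, equation (10) reads

$$
\varepsilon\,[H^2+2\ell G(\nu-aH)+\ell^2\varepsilon G^2]=0 .
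$$

The bracket tends to $1$. So $\varepsilon$ vanishes at large $r$, and by analyticity everywhere, which is a contradiction.

Thus $\sigma\ne0$ and $a=0$. Now $v=0$ and $\beta=\nu+\ell\gamma$, and (10) is the first equation of (6). This is family III, and Theorem 1 is proved. ∎

Analyticity was used only twice, each time to continue a root of a quadratic inward from infinity. For smooth $A_i$, the same argument shows that the metric is in one of the four families at all sufficiently large $r$.

## 4 Would-be separations with a prefactor

One might hope to enlarge the list by extracting a prefactor from the wave function, or by adding a quantum correction to the Carter operator $\nabla_aK^{ab}\nabla_b$. Such corrections do restore commutation in other settings [12, 13]. Here they cannot.

**Theorem 2.** *Let (1) be asymptotically flat, with any mass, and let each $A_i$ have a convergent Laurent expansion at $r=\infty$. The following are equivalent.*

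*(a) The Klein–Gordon equation separates.*

*(b) For some nowhere-zero function $\Lambda(r,\theta)$, the operator $\Sigma\Lambda^{-1}\Box\Lambda$ is the sum of a radial and an angular operator.*

*(c) $\nabla_a[K,R]^{ab}=0$, where $R$ is the Ricci tensor.*

*(d) Some second-order differential operator with principal symbol $K$ commutes with $\Box$.*

The implications leading to (d) are standard. For a radial operator $\mathcal R$ and an angular operator $\Theta$, put

$$
L=\Sigma^{-1}(\mathcal R+\Theta),\qquad C=\Sigma^{-1}(u\Theta-v\mathcal R). \tag{12}
$$

Then $\mathcal R=uL-C$ and $\Theta=vL+C$, and so $\Sigma[L,C]=[\mathcal R,\Theta]=0$. This gives (a) ⇒ (b) ⇒ (d), the commuting operator being $\Lambda C\Lambda^{-1}$.

In case (a) one has $C=\nabla_aK^{ab}\nabla_b$. Carter [14] showed that, for any Killing tensor, $[\Box,\nabla_aK^{ab}\nabla_b]$ is a non-zero constant multiple of $(\nabla_a[K,R]^{ab})\nabla_b$. So (a) ⇒ (c) ⇒ (d).

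It remains to prove (d) ⇒ (a), that is, $W\equiv1$.

### 4.1 A linear equation for the volume density

The operator $\Box$ is its own formal transpose. By averaging with its transpose, we may assume that the operator in (d) is formally symmetric too.

Conjugate both operators by $e^{\mu/2}$. They become symmetric for the measure $\Sigma\,dx\,d\theta\,dt\,d\phi$. Let $L_0,C_0$ be the operators (12) built from $\mathcal R=\partial_x^2+\mathsf A$ and $\Theta=\partial_\theta^2+\mathsf B$. By (4),

$$
e^{\mu/2}\,\Box\,e^{-\mu/2}=L_0-V,\qquad \Sigma V=e^{-\mu/2}(\partial_x^2+\partial_\theta^2)\,e^{\mu/2}.
$$

Two symmetric second-order operators with the same principal symbol differ by a function. The other conjugated operator is therefore $C_0+Y$ for some function $Y$. Commutation means

$$
[L_0,Y]+[C_0,V]=0 .
$$

The first-order terms give $Y_x=vV_x$ and $Y_\theta=-uV_\theta$. Equality of the mixed derivatives of $Y$ gives $(\Sigma V)_{x\theta}=0$.

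Define

$$
Z=e^{\mu/2}/\sqrt{\sin\theta}=(u^2W/T)^{1/4},
$$

which is smooth and positive up to the axis. We have shown that

$$
Z^{-1}\left[Z_{xx}+\partial_\xi\big((1-\xi^2)Z_\xi\big)\right] \tag{13}
$$

is a function of $x$ plus a function of $\xi$.

Fix the constant in $x$ so that $z=e^{-x}\sim1/r$. Then $z$ is an analytic coordinate at infinity, and

$$
W=\frac{(1+v/u)^2}{\mathcal D},\qquad \mathcal D=\frac{sD}{T}=1+\sum_j y_j(z)\,h_j(\xi).
$$

The sum is finite, the $h_j$ are smooth, and the $y_j$ are analytic with $y_j(0)=0$. Consequently

$$
Z=z^{-1/2}\sum_{n\ge0}Z_n(\xi)\,z^n,\qquad Z_0=1,
$$

with convergence in $C^2[-1,1]$ for small $z$. It follows that (13) tends to $1/4$ at infinity, so its angular part is constant. Thus

$$
Z_{xx}+\partial_\xi\big((1-\xi^2)Z_\xi\big)=Q(x)\,Z,\qquad Q=\tfrac14+\sum_{n\ge1}Q_nz^n. \tag{14}
$$

### 4.2 Rationality in $\xi$

At order $n$, equation (14) reads

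$$
n(n-1)Z_n+\partial_\xi\big((1-\xi^2)\partial_\xi Z_n\big)=\sum_{m=1}^nQ_mZ_{n-m}.
$$

By induction, each $Z_n$ has only finitely many non-zero Legendre coefficients, and so is a polynomial. Hence $W=TZ^4/u^2$ is a power series in $z$ with polynomial coefficients and constant term $1$. It is therefore invertible in the ring $\mathbb C[\xi][[z]]$.

Quotients of smooth functions on $[-1,1]$ by non-zero polynomials form a vector space over the field $\mathbb R(\xi)$. Choose an $\mathbb R(\xi)$-linear map $\lambda$ from this space to $\mathbb R(\xi)$ with $\lambda(1)=1$. Apply it to each Taylor coefficient of $W\mathcal D=(1+v/u)^2$. The coefficients of $W$ are polynomials and pass through $\lambda$, so

$$
W\Big(1+\sum_jy_j\,\lambda(h_j)\Big)=\frac{\Pi(u,\xi)}{u^2},\qquad \Pi=u^2+2\lambda(v)\,u+\lambda(v^2).
$$

Clearing denominators in $\xi$ gives $W\mathcal M=\mathcal N$, where $\mathcal M,\mathcal N$ are non-zero polynomials in $\xi$ with coefficients analytic in $z$. All the series converge, so $W$ is a rational function of $\xi$ for small $z$.

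Suppose that $W$ depends on $\xi$. Choose an interval of large $x$ on which its complex zeros and poles $\xi_i(x)$ are distinct and analytic, with constant multiplicities. None lies in $[-1,1]$. On that interval,

$$
Z=f(x)\prod_i\big(1-\xi/\xi_i(x)\big)^{\alpha_i},\qquad f=Z|_{\xi=0},\qquad \alpha_i\neq0. \tag{15}
$$

We need two facts about this product.

*No $\xi_i$ is constant.* Since $W$ is invertible in $\mathbb C[\xi][[z]]$, a power of a fixed factor $\xi-\xi_0$ divides $\mathcal N$ exactly when it divides $\mathcal M$. Such factors cancel.

*Every $\alpha_i$ is at most $1/2$.* A moving zero of $W$ is a zero of $\Pi$. Suppose its multiplicity were three or more, so that $\Pi=\Pi_\xi=\Pi_{\xi\xi}=0$ along the curve $(u(x),\xi_i(x))$. Since $u$ is non-constant, differentiating along this curve gives in turn $\Pi_u=0$, $\Pi_{u\xi}=0$ and $\Pi_{uu}=0$. But $\Pi_{uu}=2$. The multiplicity is thus at most two, and $4\alpha_i\le2$.

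### 4.3 The residues

Insert (15) into (14) and divide by $Z$. The result is an identity of rational functions of $\xi$ whose right side has no poles. Write a dot for $d/dx$.

The double pole at $\xi_i$ has coefficient

$$
\alpha_i(\alpha_i-1)\,(\dot\xi_i^{\,2}+1-\xi_i^2).
$$

Since $\alpha_i\neq0,1$ and $\xi_i$ is non-constant, we get $\xi_i=\cosh(x-x_i)$ for a complex constant $x_i$.

Using $\ddot\xi_i=\xi_i$ and $1-\xi_i^2=-\dot\xi_i^{\,2}$, the residue at $\xi_i$ is $-2\alpha_i\dot\xi_i$ times

$$
\Big(\tfrac12+\alpha_i\Big)\frac{\xi_i}{\dot\xi_i}+\frac{\dot f}{f}-\sum_j\alpha_j\frac{\dot\xi_j}{\xi_j}+\sum_{j\ne i}\alpha_j\frac{\dot\xi_i-\dot\xi_j}{\xi_i-\xi_j}. \tag{16}
$$

So (16) vanishes on the interval, and by analytic continuation at all large $x$.

Now let $x\to\infty$. We have $\dot f/f\to1/2$. Every quotient involving the roots tends to $1$; the last one equals $\coth\big(x-\tfrac12(x_i+x_j)\big)$. The limit of (16) is therefore

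$$
\tfrac12+\alpha_i+\tfrac12-\sum_j\alpha_j+\sum_{j\neq i}\alpha_j=1,
$$

which is a contradiction.

Hence $W$ is independent of $\xi$ at large $r$, and equals its value $1$ on the axis. By analyticity, $W\equiv1$ for all $r>r_0$. This proves Theorem 2. ∎

## 5 Killing horizons for the four families

Take any metric of Theorem 1, normalised as in Section 3. We say that it has a horizon at $r_0$ if $u$, $\Delta$, $\Delta T$ and $\Delta\beta$ extend smoothly across $r_0$, with

$$
\Delta=0,\qquad \Delta T>0,\qquad \Sigma>0\qquad\text{at } r=r_0 .
$$

For the class of [1], this means a zero of $\Delta$ at which $\Phi$ and $\Xi^2>0$ are smooth.

Regular horizons of circular spacetimes are known to obey rigidity and zeroth-law theorems [15]. Our task is to show that these horizons are regular, and to compute their data.

The functions $1/T$ and $\omega=-\beta/T$ are smooth across $r_0$. Equation (7) gives

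$$
\mathsf A=-T(\partial_t+\omega\,\partial_\phi)^2+\Big(\frac{k_0}{T}+\frac{2w_0}{u}\Big)\partial_\phi^2 .
$$

Wave separability thus forces the divergent part of $\mathsf A$ to be a perfect square. We remove it with the ingoing coordinates

$$
d\tilde t=dt+\sqrt{T/\Delta}\;dr,\qquad d\tilde\phi=d\phi+\omega\sqrt{T/\Delta}\;dr .
$$

Writing $\chi=\partial_{\tilde t}+\omega\,\partial_{\tilde\phi}$, we obtain

$$
\Sigma\,g^{-1}=\Delta\,\partial_r^2+2\sqrt{\Delta T}\;\partial_r\,\chi+\partial_\theta^2+\Big(\frac{k_0}{T}+\frac{2w_0}{u}\Big)\partial_{\tilde\phi}^2+\mathsf B. \tag{17}
$$

This is smooth across $r_0$, axis included. The coordinate change has unit Jacobian, so $W=1$ gives

$$
\sqrt{-g}=\frac{\Sigma\,u\sin\theta}{\sqrt{\Delta T}} .
$$

Hence (17) is non-degenerate at $r_0$ and extends the spacetime.

On $r=r_0$ we have $g^{rr}=0$ and $\nabla r=\Sigma^{-1}\sqrt{\Delta T}\,\chi$. There $\chi$ coincides with the Killing vector $\partial_{\tilde t}+\Omega_H\partial_{\tilde\phi}$, where $\Omega_H=\omega(r_0)$ is a constant. So $r=r_0$ is a rigidly rotating Killing horizon.

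| Family | $\Omega_H$, evaluated at $r_0$ |
|---|---|
| I | $a/u$ |
| II | $\omega$ |
| III | $0$ or $1/\ell$ |
| IV | $a/u+2M\sigma/(qu^2)$ |

The entry for family III follows on dividing the first equation of (6) by $T^2$.

A section $\tilde t=\text{const}$ of the horizon has area element $\sqrt{-g}\,g^{\tilde tr}=u\sin\theta$. Its metric and area are therefore

$$
\Sigma\,d\theta^2+\frac{u^2\sin^2\theta}{\Sigma}\,d\tilde\phi^2,\qquad S_H=4\pi u(r_0). \tag{18}
$$

## 6 Surface gravities for these Killing horizons

Let $n_a=\nabla_ar$. On the horizon,

$$
n^b\nabla_bn_a=\tfrac12\nabla_a(\Delta/\Sigma)=\frac{\Delta'}{2\Sigma}\,n_a .
$$

The factor $\Sigma^{-1}\sqrt{\Delta T}$ relating $n$ to $\chi$ is constant along each generator. Dividing by it gives $\chi^b\nabla_b\chi^a=\kappa\chi^a$, with $\kappa=\Delta'/(2\sqrt{\Delta T})$. All dependence on $\theta$ has cancelled. Together with Section 5, this proves the following.

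**Theorem 3.** *Every horizon of a metric in Theorem 1 is a regular Killing horizon obeying the zeroth law, with*

$$
\Omega_H=-\frac{\beta}{T}\bigg|_{r_0},\qquad S_H=4\pi u(r_0),\qquad \kappa=\frac{\Delta'}{2\sqrt{\Delta T}}\bigg|_{r_0}.
$$

The formulae of [1] are recovered for $p=a$, $u=\Xi^2+a^2$ and $\sqrt{\Delta T}=e^{\Phi}u$.

## 7 Special cases

### 7.1 Kerr-like fall-off

Suppose also that $g^{ti}=o(1/r)$ in Cartesian components, as in Kerr. This means $\beta+b\to0$, so $b$ is constant. Families III and IV drop out, and family I is restricted to $p=a$.

Theorem 1 then leaves **exactly two possibilities**: the three-function class of [1], and

$$
ds^2=-\frac uT\,dt^2+\frac u\Delta\,dr^2+u\left[d\theta^2+\sin^2\theta\,(d\phi-\omega\,dt)^2\right],\qquad r^2\omega\to0 .
$$

The second is the branch $k_0=0$. It is lost in [2], where the formula for the frame dragging divides by the corresponding constant. It has one more free function than the first. Both classes are symmetric about the equator.

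In the first class $g^{t\phi}\sim-2Ma/r^3$, so the angular momentum is $J=Ma$ and

$$
\Omega_HS_H=4\pi J/M .
$$

In the second class, (18) is a round sphere. So a doubly separable black hole with this fall-off must either obey this Kerr relation or have an exactly round horizon.

### 7.2 Exceptional black holes

Both exceptional families contain black holes. Let $M>0$.

In family IV, take $a=0$, $\sigma=-4M^2q^2$ and $\rho=r$, with $0<|q|<1$. Set

$$
\Delta=r^2-4M^2,\qquad u=r^2+2Mr-4M^2,\qquad \Sigma=u-4M^2q^2s,\qquad p=\frac{2Mq}{1+\sqrt{1+q^2s}} .
$$

The inverse metric is given by

$$
\Sigma g^{-1}=\Delta\partial_r^2+\partial_\theta^2-\frac{u^2\partial_t^2-16M^3q\,\partial_t\partial_\phi+4M^2q^2\partial_\phi^2}{\Delta}+\frac{(\partial_\phi+sp\,\partial_t)^2}{s}+4M^2q^2s\,\partial_t^2 .
$$

Here $\Sigma>0$ for $r\ge2M$. Also $T>12M^2>c$ for $r>2M$, so $t$ is a time function throughout the exterior. The horizon $r=2M$ has $\Omega_H=-q/(2M)$, $S_H=16\pi M^2$ and $\kappa=1/(2M)$.

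In family III, take $u=r^2$, $\Delta=r^2-2Mr$ and $T=r^4/\Delta$, so that $T\ge27M^2$. Choose $\nu=0$ and $\ell,\sigma>0$ with $2\ell\sqrt\sigma<27M^2$. Then (6) has the regular solutions

$$
\gamma=\frac{-2\sigma}{T+\sqrt{T^2-4\ell^2\sigma}},\qquad p=\frac{-\sigma s}{\ell+\sqrt{\ell^2+\sigma s^2}} .
$$

The horizon has the Schwarzschild values of $\Omega_H$, $S_H$ and $\kappa$, although the exterior has non-zero frame dragging.

These are not black holes of family I or II in other coordinates. When $\kappa\ne0$, the orbit space of the exterior is a half strip $x>x_0$, $0<\theta<\pi$, with metric $\Sigma(dx^2+d\theta^2)$. An isometry preserving $\partial_t$ and $\partial_\phi$ up to sign induces a conformal map of half strips that respects the axis, the horizon and infinity. By the reflection principle, this map is a translation in $x$, possibly composed with $\theta\to\pi-\theta$.

Such an isometry therefore preserves $\Sigma$, $c$ and, up to a sign and a constant, $b$. When $b$ is non-constant, $c/s$ is a monic quadratic in $b$. Its discriminant $4\sigma$ is then invariant, and it vanishes in family I. In family II, $b$ is constant.

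Both examples obey $g_{\mu\nu}-\eta_{\mu\nu}=O(1/r)$. Their frame dragging decays more slowly than that of Kerr, so their angular momentum integrals need not converge.

### 7.3 Zero mass

The hypothesis $M\ne0$ cannot be dropped from Theorem 1. For $\sigma>0$ and arbitrary $\Delta$, the choice

$$
T=u,\qquad v=-c=\sigma s,\qquad \beta=b=0,\qquad \gamma=\sigma/u
$$

solves (5) and has $M=0$. It has constant $b$ and negative $c$, so it is of none of the forms I–IV. Theorem 2 still applies at zero mass, but we have not classified that case.

## 8 Conclusions

For asymptotically flat metrics of the form (1) with non-zero mass and analytic radial functions, double separability leaves exactly four families. The three-function generalisation of Kerr is a proper subfamily of the first. With Kerr-like fall-off it has exactly one companion, the Lense–Thirring family. Without that restriction there is also a free angular function, and there are two exceptional families that we have not found in the black-hole literature.

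When the radial functions have convergent expansions at infinity, the list is the same for each of the four notions of separability in Theorem 2. Outside it, no second-order operator with the Carter constant as its symbol commutes with the wave operator.

In all four families the horizons are rigidly rotating Killing horizons, with

$$
\Omega_H=-\beta/T,\qquad S_H=4\pi u,\qquad \kappa=\frac{\Delta'}{2\sqrt{\Delta T}},
$$

each evaluated at the zero of $\Delta$.
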